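\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[nohead,margin=1.0in]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\renewcommand{\d}{\mathrm{d}}

\title{A Short Proof of Uniqueness for the Potential and Order in One-Dimensional Subdiffusion with Unknown Initial Condition and Source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits a theorem of Jin and Zhou: the Cauchy data at one end point determine the potential and
the order in a one-dimensional subdiffusion equation, even when the initial condition and the source are
unknown. We give a short, self-contained proof, built on one energy estimate and one form of Liouville's theorem.
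It needs no eigenfunction expansion, Mittag-Leffler function or spectral asymptotics, and it invokes neither the
Titchmarsh convolution theorem nor any result of inverse spectral theory. The same proof covers bounded
measurable coefficients, every nonzero integrable excitation that starts after the measurement does, and the
classical diffusion equation. It identifies the order with no nondegeneracy condition on the initial data or the source.
\end{abstract}

\section{Introduction}
We study an inverse coefficient problem for subdiffusion on the interval $\Omega=(0,1)$.
Given $T>0$, let $u$ solve
\begin{equation}\label{eqn:fde}
  \left\{\begin{aligned}
     \partial_t^\alpha u-\partial_x(a\partial_xu)+qu&=f, &&\mbox{in }\Omega\times(0,T],\\
     -(a\partial_xu)(0,t)&=g(t), &&\mbox{in }(0,T],\\
     u(1,t)&=0, &&\mbox{in }(0,T],\\
     u(\cdot,0)&=u_0, &&\mbox{in }\Omega.
  \end{aligned}\right.
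\end{equation}
Here $\partial_t^\alpha u(t)=\frac{1}{\Gamma(1-\alpha)}\int_0^t(t-s)^{-\alpha}u'(s)\d s$ is the
Djrbashian-Caputo derivative if $0<\alpha<1$, and $\partial_t^1u=u'$. The diffusion coefficient
$a\in L^\infty(\Omega)$, with $a\geq a_0>0$, and the excitation $g\in L^1(0,T)$ are known. The unknowns are
\begin{equation}\label{eqn:adm}
  \alpha\in(0,1],\qquad 0\leq q\in L^\infty(\Omega),\qquad u_0,f\in L^2(\Omega),
\end{equation}
and the measurement is $h(t)=u(0,t)$.

Jin and Zhou \cite[Theorem 3.2]{JinZhou:2021} proved that $h$ on $[T_1,T]$ determines $q$, provided that $g$ is
switched on at a time $T_2\in(T_1,T)$. They assume $a\in C^2(\overline\Omega)$, $q\in C(\overline\Omega)$,
$g\in L^\infty(0,T)$ and $\alpha<1$. Their argument first removes the contribution of $u_0$ and $f$ by analytic
continuation from $(T_1,T_2)$, and we keep this idea. It also rests on three substantial tools: a Mittag-Leffler
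series for $u$, controlled by Sturm-Liouville asymptotics; the Titchmarsh convolution theorem
\cite{Titchmarsh:1926}, which removes $g$; and Gel'fand-Levitan theory \cite{GelfandLevitan:1955}, which
recovers $q$ from the spectral data.

In this work we prove their result, as theorem \ref{thm:main}, without these tools. The starting point is an
energy estimate for the elliptic problem in the sector $|\arg\lambda|\leq\frac{3\pi}4$, uniform with respect to
$q\geq0$. It is used three times.
\begin{itemize}
\item[(i)] It gives $h=h_0+k*g$, where $h_0$ is analytic and the Laplace transform of $k$ is $m(z^\alpha)$, with
$m$ the Weyl function (proposition \ref{prop:solrep}).
\item[(ii)] It shows that this transform is bounded in a sector wider than a half-plane. For such kernels, $g$ is
removed by one application of Poisson's inequality (lemma \ref{lem:conv}).
\item[(iii)] Applied to a potential glued from the two candidates, it gives the decay needed to show that $m$
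determines $q$ (lemma \ref{lem:weyl}).
\end{itemize}
Steps (ii) and (iii) both end with an entire function of order less than one that decays along the imaginary
axis, and hence vanishes.

We now relate the argument to earlier work. The spectral approach goes back to, among others, Pierce
\cite{Pierce:1979} for $\alpha=1$ and Cheng et al.\ \cite{Cheng:2009} for $\alpha<1$. Rundell and Yamamoto
\cite{RundellYamamoto:2020} determined the order and the potential from a boundary excitation when $u_0=f=0$.
Later works treat other data: a measurement after the excitation has ended \cite{Cen:2024}, an interior
measurement \cite{JingLiYamamoto:2024}, or a known initial value and no condition at the far end
\cite{Imanuvilov:2024}. They rely respectively on inverse Sturm-Liouville theory, on Titchmarsh's theorem with
Weyl function asymptotics, and on transformation operators. For the heat equation observed for all $t>0$, where
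step (ii) is not needed, Ramm \cite{Ramm:2001} argued directly with Laplace transforms.

The two classical theorems have short proofs of their own, and these are the closest precedents for our method.
Ransford \cite{Ransford:2020} derived Titchmarsh's theorem from the canonical factorization of bounded
holomorphic functions; see also Doss \cite{Doss:1988}. In step (ii), the wider sector lets us replace the
factorization by the elementary growth bound for a quotient of bounded holomorphic functions, familiar from the
theory of the Nevanlinna class. That $m$ determines $q$ is the Borg-Marchenko theorem
\cite{Borg:1952,Marchenko:1950}, versions of which are known for very rough coefficients \cite{Eckhardt:2012}. The
shortest proof we know is due to Bennewitz \cite{Bennewitz:2001}. The auxiliary entire function in step (iii) and
the way of concluding from it are his. He obtains its decay from high-energy asymptotics of the solutions, which for
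variable $a$ would be preceded by a Liouville transformation. The gluing argument replaces both. Thus our proof
also needs less than the one obtained by inserting \cite{Ransford:2020} and \cite{Bennewitz:2001} into
\cite{JinZhou:2021}. Our contribution consists of these two shortcuts and the reduction of the whole proof to one estimate.

Section \ref{sec:direct} contains the estimate and the solution representation, and section \ref{sec:unique}
the uniqueness proof. We write $(\cdot,\cdot)$ for the $L^2(\Omega)$ inner product, $\|\cdot\|_p$ for the
$L^p(\Omega)$ norm, $\hat v(z)=\int_0^\infty e^{-zt}v(t)\d t$, and $(k*g)(t)=\int_0^tk(t-s)g(s)\d s$. The
function $g$ is extended by zero to $t>T$, complex powers are principal, and the value of the constant $c$ may change
from line to line.

\section{Well-posedness of the direct problem}\label{sec:direct}

\subsection{Preliminaries}
Let $\Sigma=\{re^{is}: r\geq0,\ |s|\leq\frac{3\pi}4\}$ and $V=\{v\in H^1(\Omega;\mathbb{C}): v(1)=0\}$, and set
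\begin{equation*}
  B_\lambda(v,w)=\int_\Omega\big(av'\overline w'+(q+\lambda)v\overline w\big)\d x,\quad v,w\in V.
\end{equation*}
Below $\mu$ is a finite complex measure on $\overline\Omega$, with total variation $\|\mu\|$. Only integrable
functions and multiples of point masses $\delta_x$ will occur.

\begin{lemma}\label{lem:energy}
For $\lambda\in\Sigma$, there is a unique $v=R(\lambda)\mu\in V$ such that $B_\lambda(v,w)=\int\overline w\,\d\mu$
for all $w\in V$. It is holomorphic in $\lambda$ in a neighborhood of $\Sigma$, and
\begin{equation}\label{eqn:energy}
  \|R(\lambda)\mu\|_\infty\leq c_0\min(1,|\lambda|^{-\frac12})\|\mu\|,\quad\lambda\in\Sigma,
\end{equation}
where $c_0$ depends only on $a_0$.
\end{lemma}
\begin{proof}
Write $\lambda=|\lambda|e^{is}$, and take the real part of $e^{-is/2}B_\lambda(v,v)$. Since $q\geq0$ and
$\cos\frac{3\pi}8>\frac13$,
\begin{equation}\label{eqn:coercive}
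  a_0\|v'\|_2^2+|\lambda|\|v\|_2^2\leq3|B_\lambda(v,v)|,\quad v\in V.
\end{equation}
By the Lax-Milgram lemma, the operator $V\to V^*$ defined by $B_\lambda$ is invertible. It is affine in $\lambda$,
so its inverse is holomorphic. As $v(1)=0$, we have $\|v\|_\infty^2\leq\|v'\|_2^2$ and
$\|v\|_\infty^2\leq2\|v\|_2\|v'\|_2$. Hence the left side of \eqref{eqn:coercive} is at least
$\max(a_0,\sqrt{a_0|\lambda|})\|v\|_\infty^2$. For $v=R(\lambda)\mu$, the right side is at most $3\|\mu\|\|v\|_\infty$.
\end{proof}

The Weyl solution and the Weyl function are defined by
\begin{equation*}
  \psi_\lambda=R(\lambda)\delta_0\quad\mbox{and}\quad m(\lambda)=\psi_\lambda(0).
\end{equation*}
Thus $m$ is holomorphic near $\Sigma$ and bounded on $\Sigma$, and $\psi_\lambda$ solves
\begin{equation}\label{eqn:ode}
  (ay')'=(q+\lambda)y\quad\mbox{in }\Omega,
\end{equation}
with $(a\psi_\lambda')(0)=-1$ and $\psi_\lambda(1)=0$. (For solutions of \eqref{eqn:ode}, both $y$ and $ay'$ are absolutely
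continuous.) For $\lambda\geq0$, $\psi_\lambda$ is real, and
$m(0)-m(\lambda)=B_\lambda(\psi_\lambda,\psi_0)-B_0(\psi_0,\psi_\lambda)=\lambda(\psi_\lambda,\psi_0)$. Therefore
\begin{equation}\label{eqn:dm}
  m'(0)=-\|\psi_0\|_2^2<0.
\end{equation}

Let $\phi_\lambda$ and $\theta_\lambda$ solve \eqref{eqn:ode} with $(y,ay')(0)=(1,0)$ and $(0,1)$, respectively.
By Picard iteration, they are entire in $\lambda$. With $\sigma=1+|\lambda|^{\frac12}$, the quantity
$N=|y|+\sigma^{-1}|ay'|$ satisfies $N(x)\leq1+c\sigma\int_0^xN\d s$ for both solutions. Gronwall's inequality and
a comparison of the data at $x=0$ give, respectively,
\begin{equation}\label{eqn:fund}
  \|\phi_\lambda\|_\infty+\|\theta_\lambda\|_\infty\leq ce^{c|\lambda|^{1/2}}\quad(\lambda\in\mathbb{C}),
  \qquad\psi_\lambda=m(\lambda)\phi_\lambda-\theta_\lambda\quad(\lambda\in\Sigma).
\end{equation}

We also need the following classical Phragm\'en-Lindel\"of form of Liouville's theorem.
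\begin{lemma}\label{lem:liouville}
Let $H$ be entire, with $|H(z)|\leq ce^{c|z|^\kappa}$ for some $\kappa\in(0,1)$. If $H(iy)\to0$ as
$y\to\pm\infty$, then $H\equiv0$.
\end{lemma}
\begin{proof}
Fix $\nu\in(\kappa,1)$ and $\epsilon>0$. The functions $H(\pm z)e^{-\epsilon z^\nu}$ tend to zero at infinity in
$\Re z\geq0$, so the maximum principle bounds them there by $\sup_{y\in\mathbb{R}}|H(iy)|$. Letting $\epsilon\to0$
shows that $H$ is bounded. Hence it is constant, and the constant is zero.
\end{proof}

\subsection{Solution representation}
As is customary (see, e.g., \cite{KianYamamoto:2021}), we read problem \eqref{eqn:fde} through the Laplace
transform, which turns $\partial_t^\alpha u$ into $z^\alpha\hat u-z^{\alpha-1}u_0$. That is, a solution is
the restriction to $(0,T)$ of a function $u$ with $e^{-t}u\in L^1(0,\infty;C(\overline\Omega))$ and
\begin{equation}\label{eqn:sol}
  \hat u(z)=R(z^\alpha)\big(z^{\alpha-1}u_0+z^{-1}f+\hat g(z)\delta_0\big),\quad\Re z\geq1.
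\end{equation}
Remark \ref{rmk:same} confirms that this is the solution used in \cite{JinZhou:2021}. We construct it by the
usual contour integral, cf.\ \cite{Lubich:1988}.

\begin{proposition}\label{prop:solrep}
Problem \eqref{eqn:fde} has a unique solution, and $h=h_0+k*g$. The functions $h_0$ and $k$ are independent of
$g$ and analytic on $(0,\infty)$, both $e^{-t}h_0$ and $e^{-t}k$ belong to $L^1(0,\infty)$, and
\begin{equation}\label{eqn:transforms}
  \hat k(z)=m(z^\alpha),\qquad z\hat h_0(z)=[R(z^\alpha)(z^\alpha u_0+f)](0),\qquad\Re z\geq1.
\end{equation}
\end{proposition}
\begin{proof}
Let $U(z)$ be one of $z^{\alpha-1}R(z^\alpha)u_0$, $z^{-1}R(z^\alpha)f$ and $R(z^\alpha)\delta_0$. By lemma
\ref{lem:energy}, $U$ is holomorphic near $\Sigma\setminus\{0\}$, and $\|U(z)\|_\infty\leq c|z|^{-\beta}$ on
$\Sigma\setminus\{0\}$, with $\beta=1-\frac\alpha2$, $1$ and $\frac\alpha2$, respectively. Let $\gamma_r$ be the
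boundary of $\{z\in\Sigma:|z|\geq r\}$, run from the lower ray to the upper one, and put
\begin{equation*}
  v(t)=\frac1{2\pi i}\int_{\gamma_r}e^{zt}U(z)\d z.
\end{equation*}
The integral does not depend on $r>0$, and it converges locally uniformly for $|\arg t|<\frac\pi4$. So $v$ is analytic
on $(0,\infty)$. The choice $r=t^{-1}$ gives $\|v(t)\|_\infty\leq ct^{\beta-1}$. The choice $r=\frac12$, Fubini's
theorem and Cauchy's formula give, since $\beta>0$,
\begin{equation*}
  \hat v(p)=\frac1{2\pi i}\int_{\gamma_{1/2}}\frac{U(z)}{p-z}\d z=U(p),\quad\Re p\geq1.
\end{equation*}
Call the three resulting functions $v_1,v_2,v_3$. Then $u=v_1+v_2+v_3*g$ satisfies \eqref{eqn:sol}, and it is
unique because the Laplace transform is injective. Take $h_0=(v_1+v_2)|_{x=0}$ and $k=v_3|_{x=0}$.
\end{proof}

\begin{remark}\label{rmk:same}
Let $A$ be the positive self-adjoint operator in $L^2(\Omega)$ defined by $B_0$, with eigenvalues
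$\lambda_n$ and real orthonormal eigenfunctions $e_n$, $n\geq1$. Testing \eqref{eqn:sol} with $e_n$ gives
\begin{equation*}
  (z^\alpha+\lambda_n)(\hat u(z),e_n)=z^{\alpha-1}(u_0,e_n)+z^{-1}(f,e_n)+\hat g(z)e_n(0).
\end{equation*}
The Mittag-Leffler term $t^{\beta-1}E_{\alpha,\beta}(-\lambda_nt^\alpha)$ has the transform
$z^{\alpha-\beta}/(z^\alpha+\lambda_n)$. Hence $(u(t),e_n)$ is exactly the $n$th coefficient of the series solution in
\cite[Section 2]{JinZhou:2021}, and the two solutions coincide.
\end{remark}

\section{Uniqueness}\label{sec:unique}
Throughout this section, $(\alpha,q,u_0,f)$ and $(\tilde\alpha,\tilde q,\tilde u_0,\tilde f)$ satisfy
\eqref{eqn:adm}, and a tilde marks the objects associated with the second set. The coefficient $a$ and the
excitation $g$ are common to both. The first lemma removes the excitation.

\begin{lemma}\label{lem:conv}
Let $e^{-t}K\in L^1(0,\infty)$, and suppose that $\hat K$ extends to a bounded holomorphic function
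$F\not\equiv0$ on the interior $\Sigma^\circ$ of $\Sigma$. If $g\in L^1(0,T)$ and $K*g=0$ a.e.\ on $(0,T)$, then $g=0$ a.e.
\end{lemma}
\begin{proof}
The entire function $G(z)=e^{Tz}\hat g(z)=\int_0^Te^{(T-t)z}g(t)\d t$ is bounded for $\Re z\leq1$. For $\Re z\geq1$,
\begin{equation*}
  |F(z)G(z)|=\Big|\int_T^\infty e^{(T-t)z}(K*g)(t)\d t\Big|\leq e^T\|e^{-t}(K*g)\|_{L^1(0,\infty)}<\infty.
\end{equation*}
So $FG$ is bounded on $\Sigma^\circ$. After multiplying $K$ by a small constant, we have $|F|\leq1$ and $|FG|\leq1$ there.

Choose $b>0$ with $F(b^{3/2})\neq0$. The map $\zeta=(z^{2/3}-b)/(z^{2/3}+b)$ takes $\Sigma^\circ$
conformally onto the unit disk. Write $F_*,G_*$ for $F,G$ as functions of $\zeta$. Then $F_*(0)\neq0$, and
$\log|G_*|$ is majorized by the nonnegative function $-\log|F_*|$. For $|\zeta|<r<1$, the Poisson kernel of the
circle of radius $r$ is at most $\frac{r+|\zeta|}{r-|\zeta|}$. Poisson's inequality for the subharmonic function
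$\log|G_*|$, followed by the sub-mean value inequality for $\log|F_*|$, yields
\begin{equation*}
  \log|G_*(\zeta)|\leq\frac{r+|\zeta|}{r-|\zeta|}\cdot\frac1{2\pi}\int_0^{2\pi}\log\frac1{|F_*(re^{is})|}\d s
  \leq\frac{r+|\zeta|}{r-|\zeta|}\log\frac1{|F_*(0)|}.
\end{equation*}
Let $r\to1$. If $\Re z\geq1$, then $\Re(z^{2/3})\geq\frac12|z|^{2/3}$, and thus
\begin{equation*}
  \frac{1+|\zeta|}{1-|\zeta|}\leq\frac4{1-|\zeta|^2}=\frac{|z^{2/3}+b|^2}{b\,\Re(z^{2/3})}\leq c|z|^{2/3}.
\end{equation*}
Hence $|G(z)|\leq ce^{c|z|^{2/3}}$ on all of $\mathbb{C}$. By the Riemann-Lebesgue lemma, $G(iy)\to0$ as
$y\to\pm\infty$. Lemma \ref{lem:liouville} gives $G\equiv0$, that is, $g=0$.
\end{proof}

The second lemma is the Borg-Marchenko theorem in our setting. The first half of the proof is the gluing
argument, and the second half follows \cite{Bennewitz:2001}.

\begin{lemma}\label{lem:weyl}
If $m=\tilde m$ on $\Sigma$, then $q=\tilde q$ a.e.
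\end{lemma}
\begin{proof}
Let $\lambda\in\Sigma\setminus\{0\}$, and omit the subscript $\lambda$. By \eqref{eqn:ode}, the Wronskian
$W=a\phi'\tilde\psi-\phi\,a\tilde\psi'$ satisfies $W(0)=1$ and $W'=(q-\tilde q)\phi\tilde\psi$. Fix $x\in\Omega$,
and glue the solutions and the potentials at $x$:
\begin{equation*}
  v(s)=\begin{cases}\phi(s)\tilde\psi(x),&s\leq x,\\ \phi(x)\tilde\psi(s),&s>x,\end{cases}
  \qquad
  q_x(s)=\begin{cases}q(s),&s\leq x,\\ \tilde q(s),&s>x.\end{cases}
\end{equation*}
Then $v\in V$ solves \eqref{eqn:ode} with the potential $q_x$ on either side of $x$, and $av'$ vanishes at $0$ and
jumps by $-W(x)$ at $x$. Integration by parts shows that $v=W(x)R_x(\lambda)\delta_x$, where $R_x$ is the operator of
lemma \ref{lem:energy} for $q_x\geq0$. Since $c_0$ does not depend on the potential,
\begin{equation*}
  |\phi(x)\tilde\psi(x)|=|v(x)|\leq c_0|\lambda|^{-\frac12}|W(x)|
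  \leq c_0|\lambda|^{-\frac12}\big(1+\|q-\tilde q\|_1\|\phi\tilde\psi\|_\infty\big).
\end{equation*}
Taking the supremum over $x$ gives $\|\phi\tilde\psi\|_\infty\leq2c_0|\lambda|^{-\frac12}$ for large
$|\lambda|$. By symmetry, $\tilde\phi\psi$ obeys the same bound.

Now $m=\tilde m$ and \eqref{eqn:fund} imply
\begin{equation*}
  \tilde\phi\theta-\phi\tilde\theta=\phi\tilde\psi-\tilde\phi\psi,\quad\lambda\in\Sigma.
\end{equation*}
For fixed $x$, the left side is entire in $\lambda$ and bounded by $ce^{c|\lambda|^{1/2}}$, and the right side tends
to zero along the imaginary axis. By lemma \ref{lem:liouville}, $\tilde\phi\theta=\phi\tilde\theta$ for all
$\lambda$. Take $\lambda=0$. Then $\phi,\tilde\phi\geq1$, because $q,\tilde q\geq0$. Differentiating
$\theta/\phi=\tilde\theta/\tilde\phi$, and using $a(\phi\theta'-\phi'\theta)=1$ and its analogue for $\tilde q$, we
get $\phi^{-2}=\tilde\phi^{-2}$. Thus $\phi=\tilde\phi$, and $q=(a\phi')'/\phi=\tilde q$.
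\end{proof}

We can now prove the main result, which contains \cite[Theorem 3.2]{JinZhou:2021}.

\begin{theorem}\label{thm:main}
Let $0\leq T_1<T_2<T$, and let $g\in L^1(0,T)$ vanish on $(0,T_2)$ but not a.e.\ on $(T_2,T)$.
If $h=\tilde h$ a.e.\ on $(T_1,T)$, then $\alpha=\tilde\alpha$ and $q=\tilde q$ a.e.
\end{theorem}
\begin{proof}
By proposition \ref{prop:solrep}, $h_0=\tilde h_0$ on $(T_1,T_2)$, and by analyticity on $(0,\infty)$. Hence
$(k-\tilde k)*g=0$ a.e.\ on $(T_2,T)$. This also holds on $(0,T_2)$, where $g$ vanishes. The transform of
$k-\tilde k$ is $m(z^\alpha)-\tilde m(z^{\tilde\alpha})$, which is bounded and holomorphic on $\Sigma^\circ$.
Since $g$ is nonzero, lemma \ref{lem:conv} forces
\begin{equation*}
  m(z^\alpha)=\tilde m(z^{\tilde\alpha}),\quad z>0.
\end{equation*}
Letting $z\to0^+$, we find first $m(0)=\tilde m(0)$, and then, by \eqref{eqn:dm},
$z^{\alpha-\tilde\alpha}\to\tilde m'(0)/m'(0)\in(0,\infty)$. So $\alpha=\tilde\alpha$. Consequently
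$m=\tilde m$ on $(0,\infty)$, and hence on $\Sigma$. Lemma \ref{lem:weyl} gives $q=\tilde q$.
\end{proof}

The other two uniqueness statements of \cite{JinZhou:2021} concern $u_0$ and $f$. They were not needed above,
but they follow quickly from \eqref{eqn:transforms}. With the notation of remark \ref{rmk:same}, set
\begin{equation*}
  \rho_0=(A^{-1}f)(0),\qquad\rho_n=(u_0-A^{-1}f,e_n)e_n(0),\qquad\mathbb{K}=\{n\geq1:\rho_n\neq0\}.
\end{equation*}
Each $e_n$ is a multiple of $\phi_{-\lambda_n}$, so the eigenvalues are simple and $e_n(0)\neq0$. The next result
is \cite[Theorem 3.1]{JinZhou:2021}, and its proof condenses the comparison of poles made there.

\begin{theorem}\label{thm:init}
Let $0\leq T_1<T_2\leq T$, $g=0$ on $(0,T_2)$, and $h=\tilde h$ on $(T_1,T_2)$. Then $\rho_0=\tilde\rho_0$ and
$\{(\rho_n,\lambda_n)\}_{n\in\mathbb{K}}=\{(\tilde\rho_n,\tilde\lambda_n)\}_{n\in\tilde{\mathbb{K}}}$.
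If $\mathbb{K}\neq\emptyset$, then also $\alpha=\tilde\alpha$.
\end{theorem}
\begin{proof}
The eigenfunction expansion of $(A+\lambda)^{-1}(\lambda u_0+f)$ converges in $V\subset C(\overline\Omega)$,
locally uniformly for $\lambda\notin\{-\lambda_n\}_{n\geq1}$. Its value at $x=0$ is the meromorphic function
\begin{equation*}
  P(\lambda)=\rho_0+\sum_{n\in\mathbb{K}}\frac{\rho_n\lambda}{\lambda+\lambda_n}.
\end{equation*}
As before, $h_0=\tilde h_0$ on $(0,\infty)$. By \eqref{eqn:transforms}, $P(e^{\alpha s})=\tilde P(e^{\tilde\alpha s})$
for $s>0$, and hence as meromorphic functions of $s\in\mathbb{C}$. If $\mathbb{K}=\emptyset$, both sides are
constant. Otherwise both sides have poles, and the distance from the real axis to the set of poles equals both
$\pi/\alpha$ and $\pi/\tilde\alpha$, so $\alpha=\tilde\alpha$. In either case $P=\tilde P$. It remains to compare the values at $0$, the
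poles $-\lambda_n$ and the residues $-\lambda_n\rho_n$.
\end{proof}

\begin{corollary}\label{cor:init}
Under the assumptions of theorem \ref{thm:main}, $u_0-\tilde u_0=A^{-1}(f-\tilde f)$. In particular, $h$
determines either of $u_0$ and $f$ once the other is known.
\end{corollary}
\begin{proof}
Theorem \ref{thm:main} gives $A=\tilde A$, and then theorem \ref{thm:init} gives $\rho_n=\tilde\rho_n$ for all $n$.
Since $e_n(0)\neq0$, the functions $u_0-A^{-1}f$ and $\tilde u_0-A^{-1}\tilde f$ have the same Fourier coefficients.
\end{proof}

\begin{remark}
The proof of \cite[Theorem 3.2]{JinZhou:2021} takes the equality $\alpha=\tilde\alpha$ from theorem
\ref{thm:init}, which provides it only when $\mathbb{K}\neq\emptyset$. In theorem \ref{thm:main} the order is read
from the response to $g$. So a system that starts at equilibrium, $u_0=A^{-1}f$, needs no separate treatment.
\end{remark}

\section{Concluding remarks}
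We have derived the uniqueness of the potential and the order from the estimate \eqref{eqn:energy} and basic
complex analysis. Two features of the estimate matter. It holds in a sector of opening greater than $\pi$,
which removes the excitation, and its constant is independent of the potential, which permits gluing. Neither
feature requires smooth coefficients or $\alpha<1$. The argument is qualitative: like that of
\cite{JinZhou:2021}, it begins with analytic continuation and gives no stability estimate. The gluing step is
specific to one space dimension.

\end{document}
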